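# Lyndon and uniform interpolation above S4: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all consistent normal extensions of S4 with Lyndon interpolation (there are 29), uniform interpolation (24), and uniform Lyndon interpolation (17). The main step is that every such logic of infinite height with Craig interpolation has Lyndon interpolation, with interpolants of linear modal depth. We also classify the deductive versions of these properties, and show that exactly 36 nontrivial varieties of interior algebras have a model completion.

## 1. Introduction

### Definitions

A *logic* is a consistent normal extension of S4. Formulas are built from literals, ⊤ and ⊥ using ∧, ∨, □ and ◇. Negation is defined by De Morgan duality, and α→β is ¬α∨β. The set lit(φ) of literals of φ thus records its variables with their polarities. Let μ(φ) be the number of subformulas of φ that begin with □ or ◇.

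- L has the *Lyndon interpolation property* (LIP) if, whenever L ⊢ φ→ψ, there is θ with lit(θ) ⊆ lit(φ)∩lit(ψ), L ⊢ φ→θ and L ⊢ θ→ψ.
- L has the *uniform Lyndon interpolation property* (ULIP) if, for every φ and every finite set P of literals, there is θ such that lit(θ) ⊆ lit(φ)∖P, L ⊢ φ→θ, and L ⊢ θ→ψ whenever L ⊢ φ→ψ and lit(ψ)∩P = ∅.

Replacing literals by variables gives the *Craig* and *uniform* interpolation properties, CIP and UIP.

Write α ⊢_L β for global consequence, that is, for L ⊢ □α→β. Replacing provable implication by ⊢_L throughout gives the *deductive* properties dCIP, dLIP, dUIP and dULIP.

A *frame* is a finite nonempty preorder. A cluster is *final* if no other cluster lies above it, and its points are then also called final. The *height* of a frame is the largest number of clusters in a chain. Maksimova's logic Γ(Λ,m,n) is the logic of the class K(Λ,m,n) of frames whose final clusters have at most m points, whose other clusters have at most n points, and which satisfy the following condition.

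| Λ | Condition |
|---|---|
| Int | none |
| KC | one final cluster |
| LP₂ | height ≤ 2 |
| LV | height ≤ 2, at most two final clusters |
| LS | height ≤ 2, one final cluster |
| Cl | one cluster |

For example, S4 = Γ(Int,ω,ω), Grz = Γ(Int,1,1), Grz.2 = Γ(KC,1,1), S5 = Γ(Cl,ω,0) and Triv = Γ(Cl,1,0). From now on **m and n range over {1,2,ω}**.

### Previous results

We use the following two published results.

**Fact A** (Maksimova; see [3, 9]). Every logic with dCIP is one of the 48 distinct logics Γ(Cl,m,0) and Γ(Λ,m,n), where Λ ∈ {Int, KC, LP₂, LV, LS}. The 30 logics of finite height, namely those with Λ ≠ Int, KC, have dCIP. They have CIP, except for the twelve with Λ ∈ {LP₂, LV, LS} and m,n ≥ 2, which do not.

**Fact B** (Kurahashi [8], completing work of Maksimova, Fitting and Shimura). Exactly 11 logics of finite height have LIP. They are Triv, S5, and Γ(Λ,m,1) for Λ ∈ {LP₂, LV, LS}.

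For the 18 candidates of infinite height, the best results known to me are these.

- All have CIP. The last six cases, those with n = 2, were settled by Santschi and Vooijs [11] in 2026.
- Six have LIP: S4, S4.1, S4.2, S4.1.2, Grz and Grz.2. This is due to Maksimova, Fitting and Kuznets; see [8].
- Two, Grz and Grz.2, have UIP (Visser [12], Maksimova [10]) and ULIP (Kurahashi [7, 8]).
- S4 lacks UIP (Ghilardi and Zawadowski [4]). Kowalski and Metcalfe [6] give a general criterion for the failure of dUIP, which covers S4 among other logics.

### The new result

**Main Theorem.** *The following table is correct, and a logic not listed in it has none of the eight properties.* Here I = {Int, KC} and H = {LP₂, LV, LS}.

| Row | Logics | Number | CIP | LIP | UIP | ULIP | dCIP | dLIP | dUIP | dULIP |
|---|---|---|---|---|---|---|---|---|---|---|
| 1 | Γ(Λ,m,1), Λ∈I | 6 | + | + | + | + | + | + | + | + |
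| 2 | Γ(Λ,m,n), Λ∈I, n≥2 | 12 | + | + | − | − | + | + | − | − |
| 3 | Triv, S5, Γ(Λ,m,1), Λ∈H | 11 | + | + | + | + | + | + | + | + |
| 4 | Γ(Cl,2,0) | 1 | + | − | + | − | + | + | + | + |
| 5 | Γ(Λ,1,n), Λ∈H, n≥2 | 6 | + | − | + | − | + | − | + | − |
| 6 | Γ(Λ,m,n), Λ∈H, m,n≥2 | 12 | − | − | − | − | + | − | + | − |
| | **Total** | 48 | 36 | **29** | **24** | **17** | 48 | **30** | **36** | **18** |

The CIP and dCIP columns were known. The theorem completes the other six, and in particular removes the finite-height restriction from Kurahashi's classification.

Its principal new parts are LIP for the twelve undecided logics (Theorem 6) and ULIP, hence UIP, for the four logics Γ(Λ,m,1) with Λ∈I and m ≥ 2 (Theorem 7). Theorem 6 strengthens the theorem of Santschi and Vooijs, and its proof does not use their theorem.

## 2. Tools

We use the polarity-sensitive form [7] of Visser's layered bisimulations [12]. Lemmas 2 and 3 adapt the cluster-matching lemmas of [8, §4].

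Fix a finite set τ of literals and finite models M and N. A *τ-formula* is a formula whose literals lie in τ. For x∈M and y∈N, write x ⇒ₖ y if every τ-formula of modal depth at most k that is true at x is true at y. This implies x ⇒ⱼ y for j ≤ k.

Up to equivalence there are finitely many τ-formulas of depth at most k. Let χₖ(x) be the conjunction of those true at x, and let ηₖ(y) be the disjunction of those false at y. Then

$$x\Rightarrow_k y\iff y\models\chi_k(x)\iff x\not\models\eta_k(y).$$

**Lemma 1.** *Suppose x ⇒ₖ₊₁ y.*

- (Forth) *For each x′ ≥ x there is y′ ≥ y with x′ ⇒ₖ y′.*
- (Back) *For each y′ ≥ y there is x′ ≥ x with x′ ⇒ₖ y′.*

*Proof.* The formula ◇χₖ(x′) is true at x, hence at y. The formula □ηₖ(y′) is false at y, hence at x. ∎

Final clusters C of M and D of N *match* if the relation {(u,v)∈C×D : u ⇒₀ v} projects onto both C and D.

**Lemma 2.** *If x ⇒₃ y, then every final cluster above x matches a final cluster above y, and vice versa.*

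*Proof.* Let C be a final cluster above x, and let u∈C. Forth gives v ≥ y with u ⇒₂ v. Choose v′ ≥ v in a final cluster D. Back gives u′∈C with u′ ⇒₁ v′. By Lemma 1 once more, C matches D. The other direction is symmetric. ∎

**Lemma 3.** *Let k∈{1,2,ω}, let C and D be finite sets of size at most k, and let R ⊆ C×D. Some E ⊆ R with |E| ≤ k has the same two projections as R.*

*Proof.* Only k = 2 needs proof. Take a minimal E ⊆ R with the same projections. If |E| ≥ 3, then E contains pairs (a,b), (a,b′), (a′,b) with a≠a′ and b≠b′. Then (a,b) can be removed, a contradiction. ∎

Suppose the final clusters of M and N have at most m points. For each matching pair (C,D), use Lemma 3 to fix a set F(C,D) ⊆ C×D of at most m pairs, all related by ⇒₀, that projects onto C and D. Call these sets *final blocks*.

Order M×N componentwise. Lemma 2 has the following consequence.

> (∗) If x ⇒₃ y, then each final point above x is the first coordinate of a pair ≥ (x,y) in a final block. Likewise, each final point above y is the second coordinate of such a pair.

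For a formula φ, define the *φ-profile* of a point x by

$$s_\varphi(x)=\{\Diamond\alpha\in\mathrm{Sub}(\varphi):x\models\Diamond\alpha\}\cup\{\Box\alpha\in\mathrm{Sub}(\varphi):x\not\models\Box\alpha\}.$$

If x ≤ x′, then s_φ(x) ⊇ s_φ(x′). In particular, profiles are constant on clusters.

A map f from a frame (W,≼) to a model is a *φ-map* if:

- (a) w ≼ w′ implies s_φ(f(w)) ⊇ s_φ(f(w′));
- (b) whenever ◇α ∈ s_φ(f(w)), there is w′ ≽ w with f(w′) ⊨ α.

A p-morphism is a φ-map for every φ.

**Lemma 4.** *Suppose lit(φ)∩lit(ψ) ⊆ τ. Let f: W→M be a φ-map and g: W→N a ¬ψ-map, with f(w) ⇒₀ g(w) for all w. If f(w₀) ⊨ φ and g(w₀) ⊨ ¬ψ for some w₀, then φ→ψ is not valid in W.*

*Proof.* For w∈W, collect the literals of φ true at f(w) and the literals of ¬ψ true at g(w). This collection is consistent. Indeed, a clash would give ℓ ∈ lit(φ)∩lit(ψ) that is true at f(w) and false at g(w), contrary to f(w) ⇒₀ g(w). Choose a valuation that makes the collection true at w, for every w.

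We show by induction on α∈Sub(φ) that f(w) ⊨ α implies w ⊨ α. Literals, constants, ∧ and ∨ are immediate, and ◇ follows from (b). If f(w) ⊨ □β and w ≼ w′, then f(w′) ⊨ □β by (a). Hence f(w′) ⊨ β, and so w′ ⊨ β.

The same argument applies to g and ¬ψ. Therefore w₀ ⊨ φ∧¬ψ. ∎

**Lemma 5.** *Let L be the logic of a class K of frames. Let θ be the conjunction of the τ-formulas of depth at most k that φ implies in L, taken up to equivalence. If L ⊬ θ→ψ, there are models M and N on frames in K, and points x₀∈M and y₀∈N, such that*

$$x_0\models\varphi,\qquad y_0\models\neg\psi,\qquad x_0\Rightarrow_k y_0 .$$

*Proof.* Choose N and y₀ with y₀ ⊨ θ∧¬ψ. Since θ is true and ηₖ(y₀) is false at y₀, we have L ⊬ φ→ηₖ(y₀). Choose M and x₀ with x₀ ⊨ φ∧¬ηₖ(y₀). ∎

## 3. Lyndon interpolation in infinite height

**Theorem 6.** *Let L = Γ(Λ,m,n) with Λ∈{Int, KC}. If L ⊢ φ→ψ, this implication has a Lyndon interpolant of modal depth at most 3(μ(φ)+μ(ψ))+3.*

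*Proof.* Put τ = lit(φ)∩lit(ψ) and k = 3(μ(φ)+μ(ψ))+3, and take θ as in Lemma 5. Then L ⊢ φ→θ. Suppose L ⊬ θ→ψ, and take M, N, x₀, y₀ from that lemma. We construct a frame in K(Λ,m,n) that refutes φ→ψ.

Write s for the φ-profile on M and t for the ¬ψ-profile on N. The *rank* of a pair z = (x,y) is

$$\operatorname{rk}(z)=|s(x)|+|t(y)|.$$

If z ≤ z′, then rk(z′) ≤ rk(z), with equality exactly when both profiles are unchanged. Call z *good* if $x\Rightarrow_{3\operatorname{rk}(z)+3}y$. The pair (x₀,y₀) is good.

A *left demand* of z is a formula ◇α∈s(x), and a pair (u,v) *meets* it if u ⊨ α. A *right demand* is a formula ◇β∈t(y), and (u,v) meets it if v ⊨ β.

A demand of a good pair z is *deferred* if it is met by some z′ ≥ z that either is good and of smaller rank, or belongs to a final block. Otherwise it is *urgent*.

**Claim.** *For each good z there is a set E(z) of at most n pairs such that every urgent demand of z is met in E(z), and every (u,v)∈E(z) has the same two profiles as z and satisfies u ⇒₀ v.*

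*Proof of the Claim.* Let z = (x,y) and h = 3 rk(z)+3. We make two observations.

(i) *If (u,v) ≥ z meets an urgent demand of z and $u\Rightarrow_{h-3}v$, then s(u) = s(x) and t(v) = t(y).* Otherwise (u,v) has smaller rank. It is then good, so the demand is deferred.

(ii) *If z has an urgent left demand ◇α, then no final cluster above x has profile s(x).* Such a cluster would contain a point satisfying α, and the demand would be deferred by (∗). The corresponding statement holds on the right.

If there are no urgent demands, put E(z) = ∅. Otherwise we may assume that there is an urgent left demand, because Lemma 1, (i) and (ii) are symmetric in the two sides.

Choose C maximal among the clusters above x with profile s(x). By (ii), C is not final, so |C| ≤ n.

For each urgent left demand ◇α, choose u above C with u ⊨ α. By Forth, choose v ≥ y with $u\Rightarrow_{h-1}v$. By (i) and the maximality of C, we have u∈C and t(v) = t(y). If there are no urgent right demands, form E(z) by keeping one of these pairs for each first coordinate that occurs.

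Suppose there is also an urgent right demand ◇β. Fix one of the pairs (u₁,v₁) just obtained. Choose D maximal among the clusters above v₁ with profile t(y). By (ii), |D| ≤ n.

Choose v₂ above D with v₂ ⊨ β. Back, applied to (u₁,v₁), gives u₂ ≥ u₁ with $u_2\Rightarrow_{h-2}v_2$. By (i) and the maximality of C and D, we have (u₂,v₂)∈C×D.

Every urgent demand of z is a demand of (u₂,v₂). By Forth or Back, it is therefore met by a pair (u,v) ≥ (u₂,v₂) with $u\Rightarrow_{h-3}v$. By (i) and maximality again, (u,v)∈C×D. So every urgent demand is met in

$$R=\{(u,v)\in C\times D:u\Rightarrow_0v\}.$$

Whether a demand is met in a set of pairs depends only on the two projections of that set. Lemma 3 now gives the required E(z) ⊆ R. This proves the Claim.

**The frame.** Let W be the disjoint union of the following blocks:

- for each good z, the singleton {z} and, if it is nonempty, the set E(z), which we call the *blocks of z*;
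- the final blocks.

A pair that occurs in several blocks gives a separate element of W in each. Define a relation ≺ on blocks by three clauses.

1. {z} ≺ E(z).
2. Each block of z precedes each block of z′ if z ≤ z′ and rk(z′) < rk(z).
3. Each block of z precedes each final block whose pairs are ≥ z.

In clause 3, if one pair of a final block is ≥ z, then all are. The relation ≺ is irreflexive and transitive. Put w ≼ w′ if w and w′ lie in the same block, or the block of w precedes that of w′. The clusters of (W,≼) are exactly the blocks.

By (∗), each block of a good pair precedes some final block. Hence the final clusters of W are exactly the final blocks. They have at most m points, and all other clusters have at most n points. If Λ = KC, then M and N each have one final cluster, so W has one too. Thus W∈K(Λ,m,n).

Let f and g be the two coordinate maps. Then f(w) ⇒₀ g(w) for every w. Both maps satisfy (a), because the elements of the blocks of z have the profiles of z.

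For (b), an element of a block of z has the same demands as z. The urgent ones are met in E(z), and the deferred ones are met in a later block by clause 2 or 3. In a final block F(C,D), condition (b) holds because C and D are final and the block projects onto both.

Lemma 4, applied at the singleton block {(x₀,y₀)}, shows that W refutes φ→ψ. This contradicts L ⊢ φ→ψ. ∎

The construction works because z need not belong to E(z): it sits in a singleton cluster below E(z). This preserves the bound on cluster size at the cost of extra height.

## 4. Uniform Lyndon interpolation

**Theorem 7.** *Let L = Γ(Λ,m,1) with Λ∈{Int, KC}. Then L has ULIP, and uniform Lyndon interpolants of φ can be chosen of modal depth at most 4μ(φ)+4.*

The proof combines final blocks with the witness technique of Visser [12], also used in [7].

*Proof.* Given φ and P, put τ = lit(φ)∖P and k = 4μ(φ)+4, and take θ as in Lemma 5. Suppose lit(ψ)∩P = ∅ and L ⊬ θ→ψ. We must show that L ⊬ φ→ψ. Note that lit(φ)∩lit(ψ) ⊆ τ. Take M, N, x₀, y₀ from Lemma 5.

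For x∈M, define an extended profile

$$e(x)=s_\varphi(x)\cup\{\Diamond(\neg\alpha\wedge\Diamond\alpha):\Diamond\alpha\in\mathrm{Sub}(\varphi),\ x\models\Diamond(\neg\alpha\wedge\Diamond\alpha)\}.$$

Then e(x)∩Sub(φ) = s_φ(x) and |e(x)| ≤ 2μ(φ). Also, x ≤ x′ implies e(x) ⊇ e(x′). Put h(x) = 2|e(x)|+3, so that

$$e(x')\subsetneq e(x)\ \text{ implies }\ h(x')+1\le h(x)-1.\tag{1}$$

Call (x,y) *strong* if $x\Rightarrow_{h(x)+1}y$. Call it *admissible* if $x\Rightarrow_{h(x)}y$ and there is a strong pair (x°,y°), its *witness*, with e(x°) = e(x) and y° ≤ y. Strong pairs are admissible, and (x₀,y₀) is strong.

**(A)** *If (x,y) is admissible and y ≤ y′, there is an admissible pair (x′,y′) with e(x′) ⊆ e(x).*

Apply Back to a witness (x°,y°). This gives x′ ≥ x° with $x'\Rightarrow_{h(x)}y'$, and e(x′) ⊆ e(x°) = e(x). If equality holds, the same witness shows that (x′,y′) is admissible. Otherwise (x′,y′) is strong by (1).

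**(B)** *Let (x,y) be admissible, ◇α∈s_φ(x) and x ⊭ α. Then some pair (x′,y′) ≥ (x,y) with x′ ⊨ α either belongs to a final block, or is strong with e(x′) ⊊ e(x).*

Among the points above x that satisfy α, choose x′ in a maximal cluster. If x′ is final, use (∗).

Otherwise the cluster of x′ is {x′}, since n = 1. By maximality, no other point above x′ satisfies ◇α. So ◇(¬α∧◇α) is false at x′. It is true at x, and hence e(x′) ⊊ e(x). Forth gives y′ ≥ y with $x'\Rightarrow_{h(x)-1}y'$, and (x′,y′) is strong by (1).

**The frame.** Preorder M×N by

$$(x,y)\sqsubseteq(x',y')\iff e(x)\supseteq e(x')\text{ and }y\le y'.$$

Note that z ≤ z′ implies z ⊑ z′. Let W be the disjoint union of the set of admissible pairs and the final blocks. Define ≼ as follows.

- An admissible pair z sees itself, every admissible z′ with z ⊑ z′ and not z′ ⊑ z, and every element z′ of a final block with z ⊑ z′.
- An element of a final block sees exactly the elements of its block.

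The elements of a final block are ⊑-equivalent, so ≼ is a preorder. Each admissible pair forms a singleton cluster, and it sees a final block by (∗). Hence the final clusters of W are the final blocks, and there is only one if Λ = KC. Thus W∈K(Λ,m,1).

Let f and g be the coordinate maps, so that f(w) ⇒₀ g(w) for all w.

The map f is a φ-map. Condition (a) follows from the definition of ⊑. Condition (b) holds at admissible pairs by reflexivity and (B), and in final blocks as in Theorem 6.

The map g is a p-morphism. It is clearly monotone, and it maps each F(C,D) onto the final cluster D. It remains to show that an admissible pair (x,y) sees an element with any prescribed second coordinate y′ ≥ y.

- If y′ = y, use (x,y) itself.
- If y′ is final, use (∗).
- Otherwise the cluster of y′ is {y′} and y′ ≠ y, so y′ ≰ y. Then (x,y) sees the pair supplied by (A).

By Lemma 4, applied at (x₀,y₀), the frame W refutes φ→ψ. ∎

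## 5. Failure of uniform interpolation

We adapt the alternating-path example of Ghilardi and Zawadowski [4]; compare also [6]. A single non-final cluster with two points suffices.

**Theorem 8.** *No logic L ⊆ Γ(KC,1,2) has dUIP.*

*Proof.* Put

$$\varphi=(r\to p)\wedge\bigl(p\to(\Diamond(p\wedge q)\wedge\Diamond(p\wedge\neg q))\bigr),$$

$$\delta_0=\top,\qquad\delta_{j+1}=\Diamond(q\wedge\Diamond(\neg q\wedge\delta_j)).$$

Induction on j gives S4 ⊢ (□φ∧p)→δⱼ. Hence φ ⊢_L r→δⱼ for every j.

For d ≥ 0, let B_d be the chain

$$a<b_{2d+1}<\dots<b_1<b_0.$$

Obtain A_d by inserting a two-point cluster {c₀,c₁} strictly between a and $b_{2d+1}$. Both frames lie in K(KC,1,2), so they validate L.

In both models, let r hold only at a, and let q hold exactly at the points bᵢ and cᵢ with i even. In A_d, let p hold exactly at a, c₀ and c₁. Then φ is true everywhere in A_d. In B_d, the formula r→δⱼ fails at a for large j, since every change in the value of q requires a strict step up the chain.

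We claim:

> (†) A formula in q and r of depth at most d is true everywhere in A_d if and only if it is true everywhere in B_d.

Give bᵢ level i, and give c₀ and c₁ level ∞. We first show, by induction on χ(q,r), that if χ has depth at most j ≤ d, then any two points of A_d∖{a} of level at least 2j that agree on q also agree on χ.

By duality, the only case needing an argument is χ = ◇χ′. By induction, a witness for χ′ of level at least 2j−2 can be replaced by $b_{2j-2}$ or $b_{2j-1}$. So if either point has a witness, there is a witness of level less than 2j, and both points see it.

It follows that cᵢ and $b_{2d+i}$ agree on formulas in q and r of depth at most d. Each bᵢ satisfies the same such formulas in the two models, since it generates the same submodel. A second induction shows that a does too: in the ◇ case, replace a witness cᵢ by $b_{2d+i}$. This proves (†).

Suppose θ(q,r) is a deductive uniform interpolant of φ for P = {p}, and let d be its depth. Since φ ⊢_L θ, the formula θ is true everywhere in A_d, and hence everywhere in B_d. But θ ⊢_L r→δⱼ for every j, a contradiction. ∎

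## 6. Deductive Lyndon interpolation in finite height

The next result strengthens the negative theorem of [8, §9]. It refutes a weaker property on a larger interval.

**Theorem 9.** *If Γ(LP₂,ω,ω) ⊆ L ⊆ Γ(LS,1,2), then L lacks dLIP.*

*Proof.* Put

$$\varphi=p\vee\Diamond(p\wedge\neg q\wedge\Diamond\Box q),\qquad\psi=p\vee\Diamond(p\wedge\Diamond\neg p).$$

Suppose x ⊨ φ∧¬p in a model of height at most 2. Then some x′ ≥ x satisfies p∧¬q∧◇□q. Such a point is not final, so x′ ≤ x, and hence x′ ⊨ p∧◇¬p. Thus L ⊢ φ→ψ. A deductive Lyndon interpolant θ would satisfy lit(θ) ⊆ {p}.

Let M consist of a cluster {a,b} below a point c. Let p hold exactly at b and c, and q exactly at c. Let N be a chain u < v, with p true exactly at v. Both frames validate L. The formula φ is true everywhere in M, while ψ fails at u.

The relation

$$Z=\{(a,u),(a,v),(b,v),(c,v)\}$$

preserves the truth of p from left to right and satisfies the usual forth and back conditions. By induction it preserves every {p}-formula. Since θ is true everywhere in M and Z projects onto N, the formula θ is true everywhere in N. This contradicts θ ⊢_L ψ. ∎

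**Proposition 10.** *The logic L = Γ(Cl,2,0) has dLIP.*

*Proof.* Suppose L ⊢ □φ→ψ. Take θ as in Lemma 5 for the formula □φ, with τ = lit(φ)∩lit(ψ) and k = 1. It suffices to show that L ⊢ θ→ψ.

Otherwise there are models on single clusters C and D of size at most 2, with x₀ ⊨ □φ, y₀ ⊨ ¬ψ and x₀ ⇒₁ y₀. By Lemma 1, C matches D. Regard F(C,D) as one cluster. It has at most two points, and both projections are p-morphisms.

Choose a pair in F(C,D) with second coordinate y₀. Its first coordinate satisfies □φ, as does every point of C. By Lemma 4, F(C,D) refutes □φ→ψ, a contradiction. ∎

## 7. Proof of the Main Theorem

We use three standard observations.

1. ULIP implies LIP and UIP, and each of these implies CIP. The same holds for the deductive versions.
2. Each of CIP, LIP, UIP and ULIP implies its deductive version. To see this, apply it to □φ.
3. Logics of finite height are locally tabular (Segerberg; see [1]). In such a logic, each of CIP, LIP, dCIP and dLIP implies its uniform version. The uniform interpolant is the conjunction of the finitely many inequivalent consequences of φ in the permitted vocabulary.

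By observations 1 and 2, all eight properties imply dCIP. So Fact A excludes every logic outside the table. Given the three observations, the rows follow from these results:

- Row 1: Theorem 7.
- Row 2: Theorems 6 and 8. Each logic in this row is contained in Γ(KC,1,2).
- Row 3: Fact B.
- Row 4: Facts A and B, and Proposition 10.
- Rows 5 and 6: Fact A and Theorem 9. Each logic in these rows lies between Γ(LP₂,ω,ω) and Γ(LS,1,2). ∎

**Corollary 11.** *A normal extension of S4 has ULIP if and only if it has both LIP and UIP. For extensions of infinite height, CIP, LIP, dCIP and dLIP are equivalent, and so are the four uniform properties.*

Dvorkin [2] proved that in a normal modal logic with LIP, every monotone formula is equivalent to a positive one. This therefore holds in all 29 logics of rows 1–3.

## 8. Model completions

Let V(L) be the variety of interior algebras corresponding to L. The link between uniform interpolation and model completions is due to Ghilardi and Zawadowski [5]. We include the argument needed here.

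**Corollary 12.** *The theory of V(L) has a model completion if and only if L is one of the 36 logics with dUIP.*

*Proof.* A universal theory has a model completion exactly when it has a model companion with quantifier elimination. For V(L), this is equivalent to the following standard criterion. For every finite system

$$\varphi(\bar p,\bar q)=1,\qquad\psi_i(\bar p,\bar q)\ne1\quad(i<l),$$

there is a quantifier-free condition $\gamma(\bar q)$ such that, for every 𝔄∈V(L) and every tuple $\bar a$ in 𝔄, the condition $\gamma(\bar a)$ holds exactly when the system with parameters $\bar a$ is solvable in some extension of 𝔄 in V(L).

*Necessity.* A model completion gives V(L) the amalgamation property, which implies dCIP [3, 9]. It remains to exclude row 2.

Take the system φ = 1 from the proof of Theorem 8, with unknown p. Its condition γ would be a Boolean combination of equations χ(q,r) = 1, all of depth at most some d. It holds in the complex algebra of A_d, and hence, by (†), in that of B_d. So φ = 1 is solvable in an extension of the latter algebra. This forces r→δⱼ to be true everywhere in B_d for every j, which is false.

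*Sufficiency.* Let L have dUIP, and let P be the set of unknowns. For every χ there is a formula χ⁻, using only variables of χ outside P, such that L ⊢ χ⁻→χ and

$$\delta\vdash_L\chi\ \text{ implies }\ \delta\vdash_L\chi^-\quad\text{for every }P\text{-free }\delta.$$

In row 1, take the negation of a uniform interpolant of ¬χ. In rows 3–6, take the disjunction of the finitely many inequivalent formulas □δ such that δ ⊢_L χ and δ uses only variables of χ outside P. The displayed property then follows from dCIP.

Let θ be a deductive uniform interpolant of φ for P, and put ρᵢ = (□φ→ψᵢ)⁻. Let γ say that θ = 1 and that ρᵢ ≠ 1 for all i. If the system has a solution in an extension, then θ = 1 and ρᵢ ≤ ψᵢ ≠ 1 there, so γ holds.

Conversely, suppose $\gamma(\bar a)$ holds in 𝔄. Name all elements of 𝔄 by variables outside P, using $\bar q$ for $\bar a$. Let Δ be the set of formulas in these variables with value 1 in 𝔄. Let 𝔅 be the Lindenbaum algebra, in these variables and P, of the global L-theory generated by Δ∪{φ}.

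If a P-free formula χ equals 1 in 𝔅, then φ ⊢_L □δ→χ for some δ∈Δ. Hence θ ⊢_L □δ→χ, and since θ∈Δ we get χ∈Δ. Thus the natural homomorphism 𝔄→𝔅 is an embedding.

If ψᵢ = 1 in 𝔅, then δ ⊢_L □φ→ψᵢ for some δ∈Δ. Hence δ ⊢_L ρᵢ and ρᵢ∈Δ, contrary to γ. So the variables in P solve the system in 𝔅. ∎
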